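\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\Po}{Po}

\title{Triadic Closure Produces a Scale-Free Small World}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the graph process in which each new vertex is joined to a uniformly chosen vertex and to a uniformly chosen neighbour of that vertex. Whether this rule produces a power law has been disputed in the physics literature. We prove that it does, with an exponent strictly larger than the mean-field value five, that the clustering coefficient tends to a positive constant, and that the diameter has order $\log n$. More generally we let the new vertex join either or both of the two chosen vertices, and show that one growth exponent governs the degree distribution, the maximum degree and the clustering coefficient. For the resulting trees there is a phase transition: if the neighbour is chosen with small positive probability, then there is no power law.
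\end{abstract}

\section{Introduction}
Large real networks tend to share two features. Their degrees follow a power law, as emphasised by Barab\'asi and Albert~\cite{BA}, and they are small worlds in the sense of Watts and Strogatz~\cite{WS}: distances are short and triangles are plentiful. We measure the last property by the clustering coefficient
\[
C(G)=\frac{3\times\text{number of triangles in }G}{\sum_{v\in V(G)}\binom{d(v)}2},
\]
in which $d(v)$ denotes degree. We call a graph process \emph{scale-free with exponent $\tau$} if the proportion of vertices of degree $k$ tends to a limit $p_k$ and $\sum_{j\ge k}p_j=k^{1-\tau+o(1)}$.

Preferential attachment explains the first feature but not the second. Bollob\'as and Riordan~\cite{BR} found that the expected clustering coefficient of the Barab\'asi--Albert graph has order $(\log n)^2/n$. Eggemann and Noble~\cite{EN} found the order $\log n/n$ when a positive constant is added to the degrees, and concluded that these graphs are not small worlds. The triangle counts of such models are now well understood~\cite{GS,DT}. Clustering can be increased by supplementing preferential attachment with a triangle-forming step~\cite{HK,ORS} or with geometry~\cite{JM}, but the preference for large degrees is then still an assumption.

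A long-standing proposal, made for instance by V\'azquez~\cite{Va} and by Jackson and Rogers~\cite{JR}, is that both features have one local cause, \emph{triadic closure}: a newcomer meets somebody at random, and then meets a friend of that person. If all outdegrees are equal and edges may only be followed towards older vertices, this is affine preferential attachment in disguise. In an undirected graph it is not. The chance that $v$ receives an edge is then proportional to $1+\sum_{y\sim v}1/d(y)$, so the degrees satisfy no closed recurrence.

There are two conflicting predictions for the undirected rule. Toivonen et al.~\cite{To} neglected degree correlations and obtained a power law with $\tau=5$, while noting that their simulations fell below the predicted curves. Bianconi et al.~\cite{Bi} measured a sublinear effective attachment rate in a class of models containing this one, and concluded that the degree distribution is broad but is not a power law. The closest rigorous work that we know of, by Cannings and Jordan~\cite{CJ} and Addario-Berry et al.~\cite{AB}, concerns the tree in which the newcomer joins only the friend. Almost all vertices of that tree are leaves. Krapivsky and Redner~\cite{KR} studied it as the extreme case of \emph{isotropic redirection}, in which the friend is chosen with a given probability.

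Our main result is that triadic closure gives a scale-free graph with $5<\tau<\infty$, a positive limiting clustering coefficient and logarithmic diameter. Thus the proposal is correct, although neither prediction for the degrees is. We work in a model that also contains isotropic redirection with any probability less than one. For all values of its parameters we find a constant $\lambda$ such that the maximum degree is $n^{\lambda+o(1)}$. The graph is scale-free exactly when $\lambda>0$, and then $\tau=1+1/\lambda$. For isotropic redirection we show that $\lambda$ vanishes on a whole interval of redirection probabilities, and that every $\tau>2$ occurs outside this interval.

Section~\ref{sec:model} defines the model, and Section~\ref{sec:conv} proves that its degree distribution converges. In Section~\ref{sec:fam} we define $\lambda$ as the largest growth rate that an adversary can achieve by controlling the surroundings of an edge. The central step, in Section~\ref{sec:mem}, shows that the adversary cannot change the growth rate, because its influence passes very slowly through vertices of large degree. We deduce the power law in Section~\ref{sec:power}, estimate $\lambda$ in Section~\ref{sec:bounds} and complete the proof of the main result in Section~\ref{sec:final}.

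\section{The model}\label{sec:model}
Fix $a,b,c\ge0$ with $a+b+c=1$ and $b<1$, and put
\[
\alpha=a+c>0,\qquad \beta=b+c .
\]
Let $G_{n_0}$ be a connected simple graph with $n_0\ge2$ vertices. To form $G_{n+1}$, choose a vertex $x$ of $G_n$ uniformly and a neighbour $y$ of $x$ uniformly. Add a vertex joined to $x$ alone with probability $a$, to $y$ alone with probability $b$, and to both with probability $c$. Pure triadic closure is the case $c=1$, and isotropic redirection is the case $c=0$. The case $b=0$ is the model of~\cite{To} with one initial contact and at most one secondary contact.

We use the classical embedding in continuous time~\cite{AK}. Every vertex \emph{rings} at rate one, and when $x$ rings the step above is carried out with that $x$. The new vertex is a \emph{child} of $x$, whether or not it is joined to $x$. In the second and third cases we say that $x$ \emph{fires at} $y$. So $x$ fires at each neighbour at rate $\beta/d(x)$. Write $G(t)$ for the graph at time $t$, $|G(t)|$ for its number of vertices, $d_t(v)$ for the degree of $v$, and $\sigma_v$ for the time at which $v$ is born.

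Two facts will be used repeatedly. First, the vertices present at any time found independent Yule processes, whose sizes a time $t$ later are geometric with mean $e^t$. In particular $|G(t)|$ is independent of the sequence $(G_n)$, and $e^{-t}|G(t)|$ converges almost surely and in mean to a positive limit. Second, the rings of $x$ itself raise $d(x)$ according to a Poisson process of rate $\alpha$, whatever happens elsewhere.

Sometimes we make a vertex \emph{silent}, so that it never rings. The \emph{drift} of a process is its instantaneous expected rate of change given the past. Constants may depend on $a,b,c$ and the initial graph unless we say otherwise.

We shall twice couple two copies of the process that start from the same graph but treat a few exceptional vertices differently. Each vertex is either \emph{shared} by the copies or \emph{private} to one of them, and the initial vertices are shared. Let $x$ be a shared, unexceptional vertex with degrees $d_1,d_2$ in the two copies. Its rings of the first kind occur in both copies at once. It also fires at each shared neighbour in both copies at once, with the same outcome, at rate $\beta/\max\{d_1,d_2\}$. These events create shared vertices. All other events occur in one copy only and create private vertices.

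Suppose that $x$ has $d_0$ shared neighbours and, counting both copies, $\omega(x)$ private neighbours. Put
\[
\chi(x)=\min\bigl\{1,\ \omega(x)/\max\{d_1,d_2\}\bigr\}.
\]
The rate of all private firings of $x$, and the rate of those aimed at shared neighbours, are respectively
\begin{equation}\label{eq:private}
2\beta\Bigl(1-\frac{d_0}{\max\{d_1,d_2\}}\Bigr)\le2\chi(x)
\quad\text{and}\quad
\beta d_0\Bigl|\frac1{d_1}-\frac1{d_2}\Bigr|\le\chi(x).
\end{equation}
The shared neighbours of a private vertex are all older than it, so there are at most two of them.

\section{Convergence of the degree distribution}\label{sec:conv}
Fix $k$. In this section the process may start from any finite graph $G$ without isolated vertices. Make the vertices of $S\subseteq V(G)$ silent, and let $f_r(G,S)$ be $e^{-r}$ times the expected number of vertices outside $S$ that have degree $k$ at time $r$. Put $f_r(G)=f_r(G,\emptyset)$, so that $0\le f_r(G)\le|G|$.

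\begin{lemma}\label{le:add}
There is an absolute constant $K_0$ with the following property. If $G$ is the edge-disjoint union of $G'$ and $H$, and these have at most two common vertices, then $|f_r(G)-f_r(G')-f_r(H)|\le K_0$ for all $r$.
\end{lemma}
\begin{proof}
If $S$ is the set of common vertices, then $f_r(G,S)=f_r(G',S)+f_r(H,S)$. So it suffices to prove that $|f_r(G)-f_r(G,S)|\le43|S|$ for all $G$ and $S$.

Couple the two processes with $S$ as the exceptional set. Give a shared vertex $x\notin S$ weight $0$, $0.9$ or $1$ according as $\omega(x)=0$, $\omega(x)=1$ or $\omega(x)\ge2$, and let $\Psi$ be the total weight. A private firing raises the weight of its target by at most $0.9$. By~\eqref{eq:private}, a vertex of weight $1$ therefore contributes at most $0.9$ to the drift of $\Psi$, as does a vertex of $S$.

A vertex $x$ of weight $0.9$ has $\chi(x)\le1/2$, so it contributes at most $0.45$ through its targets. Its own private firings and the firings of its private neighbour have total rate at most two, and raise its own weight by at most $0.1$. This accounts for all changes of $\Psi$. Since $0.45+0.2<0.9^2$, the drift of $\Psi$ is at most $0.9(\Psi+|S|)$, and $\E\Psi(t)\le|S|e^{0.9t}$.

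The number $\Pi$ of private vertices has drift at most $\Pi+|S|+3\Psi$, so $\E\Pi(t)\le40|S|e^t$. The two counts differ by at most $\Pi+2\Psi+|S|$, and the result follows.
\end{proof}

\begin{proposition}\label{pr:conv}
There is a probability distribution $(p_k)$, independent of the initial graph, such that the proportion of vertices of $G_n$ with degree $k$ tends to $p_k$ almost surely.
\end{proposition}
\begin{proof}
Let $p^+(r)$ and $p^-(r)$ be the upper and lower limits of $f_r(G)/|G|$ as $|G|\to\infty$. The Markov property gives $f_{r+s}(G)=e^{-s}\E f_r(G(s))$, so $p^+$ is non-increasing and $p^-$ is non-decreasing. We first show that they have the same limit.

Fix $j\ge2$. If $a>0$, let $H$ consist of an edge $xw$ and $j-1$ further vertices joined to $w$. If $a=0$, let $H$ consist of a path $xwy$ and $j-1$ further vertices joined to both $w$ and $x$. Say that $x\in V(G)$ grows a \emph{block} if, by time one, its first ring creates $w$ as in $H$, the rings of $w$ create the $j-1$ further vertices, and nothing else is joined to these $j$ new vertices. The required events have rates bounded below and the forbidden events have rates bounded above. So this has probability at least some $\vartheta\in(0,1/j)$ that does not depend on $G$ or $x$.

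Discard blocks at random so that the number $J$ retained has mean $\vartheta|G|$. Deleting the $j$ new vertices of each retained block from $G(1)$ leaves a graph $G'\supseteq G$ with $\E|G'|=(e-\vartheta j)|G|$. By Lemma~\ref{le:add},
\[
|f_r(G(1))-f_r(G')-Jf_r(H)|\le K_0J .
\]
Take expectations, divide by $e|G|$ and let $|G|\to\infty$. The terms involving $f_r(H)$ cancel when we subtract the lower limit from the upper, giving
\[
p^+(r+1)-p^-(r+1)\le(1-\vartheta j/e)\bigl(p^+(r)-p^-(r)\bigr)+2\vartheta K_0/e .
\]
The limiting gap is therefore at most $2K_0/j$. As $j$ is arbitrary, $p^+$ and $p^-$ have a common limit $p_k$.

Let $F(t)$ be the number of vertices of degree $k$ in $G(t)$, and fix $r$. By Lemma~\ref{le:add}, adding a vertex changes $f_s$ by at most $K_0+3$ for any $s$. So the martingale $e^{r-s}f_{r-s}(G(t+s))$, $0\le s\le r$, has bounded jumps, and it makes $O(e^t)$ of them on average. Hence
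\[
\E\bigl(F(t+r)-e^rf_r(G(t))\bigr)^2=O(e^t).
\]
By the Borel--Cantelli lemma the difference is almost surely $o(e^t)$ as $t$ runs through the multiples of any fixed $\delta>0$. Each step changes $F$ by at most three. Letting $\delta\to0$, we see that all limit points of $F(t)/|G(t)|$ lie in $[p^-(r),p^+(r)]$. Now let $r\to\infty$. Finally $\sum_kp_k=1$, because the average degree is bounded.
\end{proof}

\section{The growth exponent}\label{sec:fam}
\subsection{Families}
A \emph{family} is a growing graph $H(t)$ with two distinguished vertices, the \emph{root} $u$ and the \emph{hub} $v$. The other vertices are called \emph{inner} and ring as usual. The hub is silent. The root makes no rings of the first kind, and fires at each of its neighbours at rate $\beta\rho(t)$, where $0\le\rho(t)\le1/d(u)$. The \emph{control} $\rho$ may be any predictable process, in any filtration with respect to which the stated rates hold. It is a \emph{feedback} control if it depends only on the time and the past of the family. We label vertices in order of birth and write $N(t)$ for the degree of the hub. Unless stated otherwise, a family starts from the single edge $uv$.

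Families arise as follows. Let $v$ be a vertex of $G(s)$, where $s$ is a stopping time. Take a subgraph containing $v$ and a vertex $u$, and containing every edge at each of its other vertices. Add to it each vertex later created by a ring of one of its inner vertices, or by a firing of $u$ along one of its edges. This is a family, whose control is the reciprocal of the true degree of $u$, until $v$ fires at one of its inner vertices. We then say that the family is \emph{hit}, and continue it artificially with independent randomness and zero control.

Families started from edge-disjoint subgraphs never jump simultaneously. The same construction applies inside a family with hub $v$, where no hits occur. In that case $N(s+t)$ is the sum of the hub degrees of the families started at time $s$ from the $N(s)$ edges at $v$.

Different families are dependent, but the standard dynamic programming argument lets us treat them as independent in upper bounds.

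\begin{lemma}\label{le:prod}
Let $H_1,\dots,H_k$ be families in a common filtration, no two of which jump simultaneously. Let $\phi_1,\dots,\phi_k$ be non-negative functions of a graph, each bounded by a polynomial in the number of vertices. Then
\[
\E\prod_i\phi_i(H_i(t))\le\prod_i\sup\E\phi_i(H_i(t)),
\]
where each supremum is over all controls with the given starting graph. Each supremum, and the corresponding infimum, is continuous in $(a,b,c)$ and is unchanged if only feedback controls are allowed.
\end{lemma}
\begin{proof}
The size of a family is dominated by a Yule process. So replacing $\phi_i$ by zero on all large graphs has a small effect, uniformly in the control and the parameters, and we may assume that the state space is finite.

At each moment the transition rates are a convex combination of those of the generators $L_0$ and $L_1$ given by $\rho=0$ and $\rho=1/d(u)$. Let $V$ solve the Lipschitz system $\frac{d}{dr}V_r=\max\{L_0V_r,L_1V_r\}$ with $V_0=\phi_i$. Then $V_{t-s}(H_i(s))$ has non-positive drift under every control, and zero drift under the feedback control that selects the maximum. Hence $V_t$ is the supremum, and it is non-negative and continuous in the parameters. The infimum is treated in the same way.

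Since the $k$ processes $V_{t-s}(H_i(s))$ are non-negative and have no common jumps, their product also has non-positive drift. This gives the inequality.
\end{proof}

Put $\mu(t)=\sup\E N(t)$ and $\mu_2(t)=\sup\E N(t)^2$. Both are non-decreasing, and $1\le\mu(t)\le e^t$. Splitting a family at time $s$ and applying Lemma~\ref{le:prod} gives
\begin{equation}\label{eq:sub}
\mu(s+t)\le\mu(s)\mu(t),\qquad
\mu_2(s+t)\le\mu(s)\mu_2(t)+\mu_2(s)\mu(t)^2 .
\end{equation}
By Fekete's lemma we may define the \emph{growth exponent}
\begin{equation}\label{eq:lambda}
\lambda=\lim_{t\to\infty}\frac{\log\mu(t)}t=\inf_{t>0}\frac{\log\mu(t)}t .
\end{equation}
Let $A(t)=\sup_{s\le t}\mu(s)e^{-\lambda s}$, so that $A(t)\ge1$.

\begin{lemma}\label{le:second}
If $\lambda>0$, then $\mu_2(t)=O(A(t)^2e^{2\lambda t})$.
\end{lemma}
\begin{proof}
Fix $s$ with $\mu(s)\le e^{2\lambda s}/2$, and let $A_2(t)=\sup_{r\le t}\mu_2(r)e^{-2\lambda r}$. By~\eqref{eq:sub}, $A_2(t)\le A_2(t)/2+\mu_2(s)A(t)^2$.
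\end{proof}

\subsection{An upper bound for degrees}
\begin{proposition}\label{pr:upper}
For all $q\ge1$ and $\epsilon>0$ there is a constant $K$ such that every vertex $v$ of the process $G(t)$ satisfies
\[
\E\, d_{\sigma_v+t}(v)^q\le Ke^{q(\lambda+\epsilon)t}\qquad(t\ge0),
\]
conditionally on the history up to its birth.
\end{proposition}
\begin{proof}
By Jensen's inequality we may take $q$ to be an integer. Fix $T$ with $2\mu(T)\le e^{(\lambda+\epsilon)T}$. Condition on the past at a time $s$ when $v$ has degree $d$, and start a family from each edge $xv$. Let $X$ be the sum of their hub degrees at time $s+T$. Expanding the power and using Lemma~\ref{le:prod}, we get $\E X^q\le d^q\mu(T)^q+O(d^{q-1})$.

Let $Y_x$ be the size at time $s+T$ of the Yule process founded by $x$ at time $s$. A neighbour of $v$ that is not counted by $X$ is counted either by $Y_v$, or by $Y_x$ for some $x$ whose family is hit. At most $Y_v$ families are hit, so
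\[
d_{s+T}(v)\le X+Y_v\bigl(1+\max_xY_x\bigr).
\]
The maximum is over $d$ geometric variables, so the last term has $L^q$ norm $O(\sqrt d)$. Hence $\E\,d_{s+T}(v)^q\le(2\mu(T))^qd^q+O(1)$. Iterating this inequality proves the result.
\end{proof}

\section{Loss of memory}\label{sec:mem}
We now show that the growth rate $\lambda$ is achieved without any help from the control. We call the neighbours of the hub of a family its \emph{friends}. The parent of a friend other than $u$ is again a friend, so the friends form a tree with root $u$. Let $g(x)$ be the generation of $x$ in this tree. A friend fires at $v$ at rate at most one. So for $0<\delta<1$, the expected number of friends born by time $t$ with $g(x)\le\delta t$ is at most
\begin{equation}\label{eq:few}
\sum_{k\le\delta t}\frac{t^k}{k!}\le e^{\eta t},\qquad\text{where }\eta=\delta\log(e/\delta).
\end{equation}
Thus almost all of the growth comes from lines of descent that gain generations at a positive speed. The next proof shows that the effect of changing the control cannot keep up with them.

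\begin{lemma}\label{le:memory}
Let $\lambda>0$. There is a sequence $\epsilon_s\to0$ with the following property. If two feedback controls agree up to the integer time $s$, then the corresponding hub degrees satisfy
\[
\E N_2(T)\ge\E N_1(T)-\epsilon_sA(T)e^{\lambda T}\qquad\text{for all }T\ge s .
\]
\end{lemma}
\begin{proof}
Choose $\delta$ so that $\eta<\min\{\lambda,\alpha/2\}$, and put $Q=e^{12/\delta}$. Let the two families be identical up to time $s$. After that, couple them as in Section~\ref{sec:model}, with all firings of $u$ private. Call a friend $x$ \emph{slow} if $\sigma_x>s/2$ and $g(x)\le\delta\sigma_x$. Call it \emph{regular} if neither it nor any of its ancestors is slow.

We give each vertex $z\ne v$ a \emph{depth} $\ell(z)$ at birth, starting from $\ell(u)=0$. If $z$ is created when $x$ fires at $y\ne v$, then $\ell(z)=\max\{\ell(x),\ell(y)\}$. If $z$ is created when a regular friend $x$ fires at $v$, then $\ell(z)=\ell(x)+1$. In all other cases $z$ has the depth of its parent. By induction on the order of birth, if $x,y\ne v$ are adjacent and $\ell(y)>\ell(x)$, then $x$ is a regular friend and $\ell(y)=\ell(x)+1$. Consequently:
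\begin{itemize}
\item[(i)] a vertex is at least as deep as each of its older neighbours other than $v$;
\item[(ii)] a child of $x$ has depth at most $\ell(x)+1$, and has depth $\ell(x)$ unless $x$ is a regular friend;
\item[(iii)] if $x$ is a regular friend, $t\ge s$ and $\ell(x)<\delta t/2$, then $\sigma_x\le t/2$.
\end{itemize}
For (iii), note that $\ell(x)=g(x)$, and that either $\sigma_x\le s/2$ or $\sigma_x<g(x)/\delta$.

Let $\zeta$ be the first time $t\ge s$ at which one of the following holds:
\begin{itemize}
\item[(a)] in the first copy, a friend $x\ne u$ with $\sigma_x\le t/2$ and $g(x)\le\delta t$ has degree less than $Q$;
\item[(b)] some private vertex has depth at least $\delta t/2$.
\end{itemize}
Splitting time into unit intervals, and using~\eqref{eq:few} and the rings of $x$ itself, we see that (a) ever holds with probability at most
\[
\sum_{j\ge s}e^{\eta(j+1)}\Pr\bigl(\Po(\alpha(j-1)/2)<Q\bigr).
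\]
This tends to zero as $s\to\infty$, because $\eta<\alpha/2$.

No private vertex born before $\zeta$ is a regular friend, by (iii) applied at its time of birth. Moreover, by (i) and (iii), before $\zeta$ every regular friend $x\ne u$ with a private neighbour has degree at least $Q$ in the first copy. Consider
\[
\Phi=\sum_{z\text{ private}}Q^{\ell(z)}
\]
before time $\zeta$. By (ii), the rings of private vertices contribute at most $\Phi$ to its drift, and the firings of $u$ contribute at most $2Q$.

A shared inner vertex $x$ contributes at most $2\omega(x)Q^{\ell(x)}$, by~\eqref{eq:private} and (ii). Indeed, if $x$ is a regular friend then the extra factor $Q$ in the weight of its child is cancelled by $\chi(x)\le\omega(x)/Q$. By (i) these contributions sum to at most $4\Phi$.

Hence $e^{-5t}(\Phi+Q)$, stopped at $\zeta$, is a supermartingale, and its value at time $s$ is at most $Q$. If (b) holds at time $\zeta$, its value is then at least $e^{-5\zeta}Q^{\delta\zeta/2}=e^\zeta\ge e^s$. This has probability at most $Qe^{-s}$. So $\Pr(\zeta<\infty)\to0$ as $s\to\infty$, uniformly in the controls.

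If $\zeta=\infty$, then all regular friends are shared. Therefore
\[
N_1(T)\le N_2(T)+I+N_1(T)\mathbf 1_{\{\zeta<\infty\}},
\]
where $I$ is the number of friends in the first copy at time $T$ that are not regular. By the Cauchy--Schwarz inequality and Lemma~\ref{le:second}, the last term has mean $O(\Pr(\zeta<\infty)^{1/2}A(T)e^{\lambda T})$.

Every friend counted by $I$ lies in the family started at time $\sigma_x$ from the edge $xv$, for some slow $x$. Grouping the slow friends by the integer part of $\sigma_x$ and using~\eqref{eq:few}, we obtain
\[
\E I\le\sum_{\lfloor s/2\rfloor\le j\le T}e^{\eta(j+1)}\mu(T-j)
\le A(T)e^{\lambda T}\sum_{j\ge\lfloor s/2\rfloor}e^{\eta(j+1)-\lambda j}.
\]
Since $\eta<\lambda$, the lemma follows.
\end{proof}

To use this we need a configuration that reproduces itself. A \emph{bud} of $v$ is a neighbour that was born after $v$ and has gained no neighbour since its birth. A bud $w$ starts a family in which it is the only inner vertex. The starting graph is either a path $uwv$, or an edge $wv$ with an isolated dummy root. Distinct buds are not adjacent, so their families are edge-disjoint.

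Let $m(T)$ be the infimum, over these two starting graphs and all controls, of the expected number of buds at time $T$. Here we count only inner vertices, including $w$ if it is still a bud. Then $m(s+t)\ge m(s)m(t)$ and $m(t)\le\mu(t)$, so $m(T)\le e^{\lambda T}$ for every $T$.

\begin{proposition}\label{pr:buds}
If $\lambda>0$, then $\limsup_{T\to\infty}m(T)e^{-\lambda T}>0$.
\end{proposition}
\begin{proof}
Write $M=A(T)e^{\lambda T}$. There are $\kappa>0$ and arbitrarily large $T$ with $\mu(T)\ge4\kappa M$. If $A$ is bounded this follows from~\eqref{eq:lambda}. Otherwise, take times at which the supremum defining $A$ is attained to within a factor of two. Fix $s\ge1$ with $\epsilon_s\le\kappa$, and let $T$ be a large time of this kind.

Let $\nu(H)$ be the infimum over controls of $\E N(T-s)$ for a family started from $H$. Take a feedback control, for the usual start, with $\E N(T)\ge3\kappa M$. Compare it with the control that switches at time $s$ to one that nearly attains $\nu(H(s))$. Lemma~\ref{le:memory} gives $\E\,\nu(H(s))\ge2\kappa M$.

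Now $\nu(H)\le|H|M$, and $|H(s)|$ is dominated by a Yule process. So there is a constant $K$ such that the graphs with more than $K$ vertices contribute at most $\kappa M$ to this expectation. Hence some $H$ with at most $K$ vertices can be grown from an edge and has $\nu(H)\ge\kappa M$.

Start a family from a bud $w$, with any control. With probability at least some $\vartheta>0$, the family of the edge $wv$ is a copy of $H$ at time one. Indeed, this requires at most $K$ prescribed events, each with rate bounded below, while the total rate of all events is bounded above. In particular $\vartheta$ does not depend on $T$ or on the control. So $\E N(T')\ge\vartheta\kappa M$, where $T'=T-s+1$.

Fix $L$ with $e^{-\lambda L}\le\vartheta\kappa/2$. Since $\E N(T'-L)\le\mu(T'-L)\le e^{-\lambda L}M$, the expected number of friends born in $(T'-L,T']$ is at least $\vartheta\kappa M/2$. Each is born as a bud, and a bud gains neighbours at rate at most two. Thus $m(T')\ge e^{-2L}\vartheta\kappa M/2$, and $M\ge e^{\lambda T'}$.
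\end{proof}

\begin{corollary}\label{co:cont}
The exponent $\lambda$ is a continuous function of $(a,b,c)$.
\end{corollary}
\begin{proof}
We have
\[
\lambda=\inf_{T>0}\frac{\log\mu(T)}T=\max\Bigl\{0,\ \sup_{T>0}\frac{\log m(T)}T\Bigr\}.
\]
By Lemma~\ref{le:prod}, the first expression is upper semicontinuous and the second is lower semicontinuous.
\end{proof}

\section{The power law}\label{sec:power}
We return to $G(t)$, in which no vertex is silent.

\begin{proposition}\label{pr:lower}
Let $0<\lambda'<\lambda$. There is $\vartheta>0$ such that, for every stopping time $s$ and every vertex $v$ of $G(s)$,
\[
\Pr\bigl(d_{s+t}(v)\ge\vartheta e^{\lambda't}\text{ for all }t\ge0\bigr)\ge\vartheta,
\]
conditionally on the history up to $s$.
\end{proposition}
\begin{proof}
By Proposition~\ref{pr:buds} we may fix $T>0$ with $m(T)>4M$, where $M=e^{\lambda'T}$. For a family started from a bud, let $X$ be the number of buds after time $T$, truncated at $K$. By uniform integrability we may fix $K$ so that $\E X\ge4M$ under every control. As $X$ is bounded, there is $\theta>0$ with $\E e^{-\theta X}\le e^{-3\theta M}$ under every control.

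Suppose that $v$ has $k$ buds at some time, and start a family from each. By Lemma~\ref{le:prod} and Markov's inequality,
\[
\Pr(X_1+\dots+X_k\le2Mk)\le e^{-\theta Mk}.
\]
The buds of a family that is not hit are buds of $v$ in the true graph. The number of families hit is at most the number of rings of $v$, which is Poisson with mean $T$, and each hit costs at most $K$. So $v$ has at least $Mk$ buds a time $T$ later, except with probability exponentially small in $k$. Since $M>1$, there is $k_0$ such that, starting from at least $k_0$ buds, all successive rounds succeed with probability at least $1/2$.

The vertex $v$ always has a neighbour that is not a bud. So while it has fewer than $k_0$ buds, its own rings add a bud without destroying one at rate at least $\alpha/k_0$. Each bud is destroyed at rate at most three. Hence $v$ has at least $k_0$ buds at time $s+1$ with probability bounded below. The result follows because degrees do not decrease.
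\end{proof}

\begin{theorem}\label{th:power}
Almost surely, the maximum degree of $G_n$ and the degree of each fixed vertex are $n^{\lambda+o(1)}$. If $\lambda>0$, then
\[
\sum_{j\ge k}p_j=k^{-1/\lambda+o(1)},
\]
so the process is scale-free with exponent $1+1/\lambda$. If $\lambda=0$, then this sum decays faster than every power of $k$.
\end{theorem}
\begin{proof}
By Proposition~\ref{pr:conv}, $\sum_{j\ge k}p_j$ is the limit of the expected number of vertices of degree at least $k$ in $G(t)$, divided by $n_0e^t$. Vertices are born at time $t-r$ at mean rate $n_0e^{t-r}$. So Proposition~\ref{pr:upper}, with $q(\lambda+\epsilon)>1$, gives
\[
\sum_{j\ge k}p_j\le\int_0^\infty e^{-r}\min\{1,Ke^{q(\lambda+\epsilon)r}k^{-q}\}\,dr=O\bigl(k^{-1/(\lambda+\epsilon)}\bigr).
\]
Counting only the vertices whose age $r$ satisfies $\vartheta e^{\lambda'r}\ge k$, Proposition~\ref{pr:lower} gives $\sum_{j\ge k}p_j\ge\vartheta(\vartheta/k)^{1/\lambda'}$. This proves the statements about $(p_k)$.

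In the same way, if $q(\lambda+\epsilon)\ne1$ then $\E\sum_vd_t(v)^q=O(e^t+e^{q(\lambda+\epsilon)t})$. The event $|G(\log n)|\ge n$ is independent of $G_n$ and has probability bounded below. Hence
\begin{equation}\label{eq:mom}
\E\sum_{v\in V(G_n)}d(v)^q=O\bigl(n+n^{q(\lambda+\epsilon)}\bigr).
\end{equation}
Markov's inequality, the Borel--Cantelli lemma along powers of two, and monotonicity in $n$ show that almost surely
\begin{equation}\label{eq:as}
\sum_{v\in V(G_n)}d(v)^q\le n^{\max\{1,q\lambda\}+o(1)}.
\end{equation}
Letting $q\to\infty$ bounds the maximum degree by $n^{\lambda+o(1)}$.

For the lower bound we may assume that $0<\lambda'<\lambda$. By Proposition~\ref{pr:lower}, the event $\liminf t^{-1}\log d_t(v)\ge\lambda'$ has conditional probability at least $\vartheta$ at every time after $\sigma_v$. By L\'evy's zero--one law it has probability one. Finally $\log|G(t)|=t+O(1)$ almost surely.
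\end{proof}

\section{Estimates for the exponent}\label{sec:bounds}
In this section the \emph{offspring} of a friend $y$ are the friends that it creates by firing at the hub, which it does at rate $\beta/d(y)$. Expectations concerning $y\ne u$ are conditional on the history up to its birth, but not on the kind of firing that created it. Thus $y$ starts with degree one with probability $b/\beta$, and with degree two otherwise. We assume that $\beta>0$, since $\lambda=0$ when $\beta=0$.

\subsection{Upper bounds}
\begin{lemma}\label{le:discount}
Let $\theta>0$ and $R<1$. Suppose that, under every control, each friend $y\ne u$ satisfies $\E\sum_ze^{-\theta(\sigma_z-\sigma_y)}\le R$, where $z$ runs over its offspring. Then $\lambda\le\theta$.
\end{lemma}
\begin{proof}
By induction, the sum of $e^{-\theta\sigma_x}$ over generation $j\ge1$ has mean at most $R^{j-1}/\theta$. Summing over $j$ shows that $e^{-\theta t}\mu(t)$ is bounded.
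\end{proof}

\begin{proposition}\label{pr:small}
We have $\lambda<b+c/2$. If $c=1$, then $\lambda<1/4$.
\end{proposition}
\begin{proof}
Counting only the rings of $y$ itself, we bound the expectation in Lemma~\ref{le:discount} by
\[
\int_0^\infty e^{-\theta r}\,\E\Bigl[\frac b{1+\Po(\alpha r)}+\frac c{2+\Po(\alpha r)}\Bigr]dr .
\]
This is less than one at $\theta=b+c/2$, and hence also for slightly smaller $\theta$.

Now let $c=1$ and $\theta=1/4$. The same comparison shows that, from any moment at which $d(y)=k$, the expected discounted number of future offspring is at most
\[
W_k=\sum_{j\ge0}\frac{(1+\theta)^{-j-1}}{k+j}.
\]
Here $W_2=\frac54\log5-1$ and $W_{k+1}=\frac54W_k-\frac1k$, so $W_3<0.765$ and $W_4<0.623$.

When $y$ reaches degree three, its newest neighbour $z$ has degree two. Until one of these two degrees changes, $y$ gains a neighbour at rate at least $3/2$, and $z$ alone gains one at rate at most $1$. Since
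\[
\tfrac13+\tfrac32(0.623-0.74)+(0.765-0.74)-0.74\,\theta<0,
\]
optional stopping bounds the expected discounted number of offspring from that moment by $0.74$. While $d(y)=2$, the vertex $y$ gains a neighbour at rate at least one. Since $\frac12+(0.74-0.995)-0.995\,\theta<0$, the corresponding bound at birth is $0.995$. All of these strict inequalities persist for slightly smaller $\theta$, and Lemma~\ref{le:discount} applies.
\end{proof}

\subsection{Lower bounds}
\begin{proposition}\label{pr:pos}
We have $\lambda\ge2b-1$. Moreover $\lambda>0$ in each of the following cases:
\[
\text{\rm(i) } a\le b\text{ and }b>0;\qquad
\text{\rm(ii) } b=0\text{ and }c\ge0.95;\qquad
\text{\rm(iii) } c=0\text{ and }b>1/3 .
\]
\end{proposition}
\begin{proof}
Use the control that is maximal until $u$ first fires and is zero afterwards. An inner friend of degree one creates another at rate $b$, and ceases to have degree one at rate $1-b$. This gives the first statement.

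Let $y\ne u$ be a friend. For $k\ge2$, let $s_k$ be the sum of $1/d(z)$ over the inner neighbours $z$ of $y$ at the moment when $y$ first has degree $k$. This sum cannot increase while $d(y)=k$. So $y$ keeps that degree for a conditional mean time of at least $1/(\alpha+\beta s_k)$. By Jensen's inequality its mean number of offspring is at least
\[
R=\frac b\alpha+\sum_{k\ge2}\frac{\beta}{k(\alpha+\beta\,\E s_k)},
\]
where the first term comes from the time spent at degree one.

A neighbour contributes at most $1/2$ to $s_k$, unless it was born as a leaf attached to $y$, in which case it contributes at most $1$. When the current value of the sum is $s$, a new neighbour is such a leaf with probability $(a+bs)/(\alpha+\beta s)$. This is at most $\xi=\max\{a/\alpha,b/\beta\}$. So $\E s_k\le(k-1)(1+\xi)/2$.

In case (i) we have $\alpha\le\beta$ and $\xi=b/\beta>0$. Therefore
\[
R\ge\xi+\frac1{1+\xi}\sum_{k\ge2}\frac2{k(k+1)}=\xi+\frac1{1+\xi}>1 .
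\]
In case (ii) the parent of $y$ is either $u$ or has degree at least three, so $\E s_k\le\frac13+(k-2)(2-c)/2$. Since $2-c\le1/c$,
\[
R\ge c\sum_{k\ge2}\frac6{k(3k+2)}\ge c\Bigl(\frac38+\frac2{11}+\frac12\Bigr)>1 .
\]
In case (iii) we have $\alpha<2\beta$ and $s_k\le k-1$, so $R\ge\beta/\alpha+\sum_{k\ge2}1/(k(k+1))>1$.

In each case finitely many terms of the lower bound, say those with $k\le K$, already exceed one. Because of its own rings, the expected time that $y$ spends with degree at most $K$ after age $L$ tends to zero uniformly as $L\to\infty$. So there are $L$ and $R'>1$ such that every friend $y\ne u$ has on average at least $R'$ offspring by age $L$. Hence $\mu(1+jL)\ge(1-e^{-\beta})(R')^j$ for all $j$, and $\lambda>0$.
\end{proof}

\subsection{Weak redirection}
For directed trees, every positive redirection probability less than one gives a power law (see~\cite{KR}). The undirected model behaves differently. The idea of the proof is that if the friends formed a supercritical process, then degrees would grow so quickly that the friends could not have enough offspring.

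\begin{proposition}\label{pr:zero}
There is $b_0>0$ such that $\lambda=0$ whenever $c=0$ and $b\le b_0$.
\end{proposition}
\begin{proof}
Here $\beta=b$ is small, $\alpha\ge1/2$, and all implied constants are absolute. By a \emph{free leaf} we mean the process started from an edge $wv$ with $v$ silent. Put $h_0(r)=\E[1/d_r(w)]$. Since $c=0$, each new friend in a family evolves as an independent free leaf, and has offspring at mean rate $\beta h_0(r)$ at age $r$. If $\beta\int_0^\infty h_0\le1$, then Lemma~\ref{le:discount} applies for every $\theta>0$ and we are done. So suppose, for a contradiction, that $\beta\int_0^{T_0}h_0=1$ for some finite $T_0$.

Let $h(r)$ be the supremum of $\E[1/d_r(x)]$ over all starting graphs without isolated vertices, all sets of silent vertices and all non-silent $x$. The rings of $x$ give $h_0(r)\le h(r)\le\min\{1,2/r\}$. Put $t_1=\beta^{-2}$. For small $\beta$ we have $\beta\int_0^{t_1}h\le1/2$, so $t_1<T_0$.

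The mean rate $\psi(r)$ at which $w$ gains neighbours satisfies
\[
\psi(r)\le1+\beta\int_0^r\psi(s)h(r-s)\,ds .
\]
Hence $\psi\le2$ on $[0,t_1]$, and Jensen's inequality gives $h_0(t_1)\ge1/(3t_1)$. Therefore
\[
B=\sup_{r\le T_0}r^{3/2}h(r)\ge\frac1{3\beta}.
\]
Fix $t\le T_0$ with
\begin{equation}\label{eq:touch}
h(t)\ge\tfrac12Bt^{-3/2}.
\end{equation}
Then $B\le4\sqrt t$, so $t\to\infty$ as $\beta\to0$. We shall bound $d_t(x)$ from below, for an arbitrary start, so as to contradict~\eqref{eq:touch}.

Except with probability $e^{-\Omega(t)}$ we have $d_{t/2}(x)\ge t/8$. Condition on such a history. From then on $x$ fires at any given neighbour at rate at most $\gamma=4/t$. Each new neighbour $y$ of $x$ evolves as an independent free leaf, with $x$ in the role of $v$, until $x$ first fires at $y$. By Poisson thinning, this happens no earlier than an independent exponential time of rate $\gamma$.

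Count an offspring of $y$ only if it is born before this exponential time and before $y$ has age $T_0$. The counted vertices form a branching process whose individuals are independent and identically distributed. Its mean offspring number is
\[
\beta\int_0^{T_0}h_0(r)e^{-\gamma r}dr\ge1-\beta B\int_0^\infty r^{-3/2}(1-e^{-\gamma r})\,dr=1-\epsilon,
\]
where $\epsilon=2\beta B\sqrt{\pi\gamma}=4\sqrt\pi\,\beta B/\sqrt t=O(\beta)$. Discard offspring independently so as to make the mean exactly $1-\epsilon$.

The total progeny of one founder, including itself, has mean $1/\epsilon$. The sum of the ages at which an individual gives birth has mean at most $\beta B\int_0^\infty r^{-1/2}e^{-\gamma r}dr=\epsilon/(2\gamma)$. So the sum of all birth times in the progeny, measured from that of the founder, has mean at most $\epsilon^{-2}\cdot\epsilon/(2\gamma)=t/(8\epsilon)$. It follows that the number $Y$ of the progeny born within time $t/4$ of the founder satisfies $\E Y\ge1/(2\epsilon)$.

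By the Markov property at each firing, the second factorial moment of the offspring number is at most $2\beta\int_0^{T_0}h$. Using $h(r)\le\min\{1,2/r\}$ for $r\le t$ and $h(r)\le Br^{-3/2}$ beyond, we see that this is $O(\log t)$. The variance of the total progeny is the offspring variance divided by $\epsilon^3$. Hence $\E Y^2=O(\epsilon^{-3}\log t)$.

Take as founders the neighbours that $x$ gains by its own rings during $[t/2,3t/4]$. Their number is Poisson with mean $\nu\ge t/8$. Then $d_t(x)\ge Z$, where $Z$ is the sum of the corresponding independent copies of $Y$. We have $\E e^{-\theta Z}\le\exp(-\theta\nu\E Y+\theta^2\nu\E Y^2/2)$ for $\theta>0$, and therefore
\[
\Pr\Bigl(Z\le\frac t{32\epsilon}\Bigr)\le\exp\Bigl(-\frac{\nu(\E Y)^2}{8\,\E Y^2}\Bigr)\le\exp\bigl(-\Omega(\epsilon t/\log t)\bigr).
\]
Since $\beta B\ge1/3$, we have $\epsilon t\ge2\sqrt t$. The start was arbitrary, so
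\[
h(t)\le\frac{32\epsilon}t+e^{-\Omega(\sqrt t/\log t)}=128\sqrt\pi\,\beta Bt^{-3/2}+o(t^{-3/2}).
\]
For small $\beta$ this contradicts~\eqref{eq:touch}.
\end{proof}

\begin{corollary}
Isotropic redirection is not scale-free for $b\le b_0$, and is scale-free for $1/3<b<1$. Every exponent $\tau\in(2,\infty)$ occurs for some $b$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{th:power} with Propositions~\ref{pr:pos} and~\ref{pr:zero}. Since $\lambda\ge2b-1$, Corollary~\ref{co:cont} shows that $\lambda$ takes every value in $(0,1)$.
\end{proof}

\section{The clustering coefficient}\label{sec:final}
It remains to treat the two small-world properties.

\begin{theorem}\label{th:clust}
Almost surely the diameter of $G_n$ is $\Theta(\log n)$. Suppose further that $c>0$. If $\lambda<1/2$, and in particular if $b\le a$, then
\[
C(G_n)\longrightarrow\frac{3c}{\sum_k\binom k2p_k}>0
\]
in probability and in mean. If $\lambda\ge1/2$, and in particular if $b\ge3/4$, then almost surely $C(G_n)=n^{1-2\lambda+o(1)}$.
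\end{theorem}
\begin{proof}
Every vertex is within distance two of its parent. The expected number of vertices of $G(t)$ with exactly $k$ ancestors is $n_0t^k/k!$. So by the Borel--Cantelli lemma the diameter of $G(t)$ is almost surely $O(t)$.

For the lower bound, note that a new vertex is always joined to a clique, so existing distances never change. Let $x$ be at the greatest distance $D$ from a fixed vertex. A ring of $x$ of the first kind creates a vertex at distance $D+1$. So does the following pair of events: $x$ creates a triangle with a new vertex $w$, and then $w$ creates a triangle on the edge $wx$. Since $a+c>0$, the value of $D$ increases in each unit of time with conditional probability bounded below. So almost surely $D=\Omega(t)$.

Each step of the third kind creates exactly one triangle, and the other steps create none. Hence $G_n$ almost surely has $(c+o(1))n$ triangles.

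If $\lambda<1/2$, then the right side of~\eqref{eq:mom} is $O(n)$ for some $q>2$. So the vertices of degree greater than $K$ contribute $O(K^{2-q}n)$ on average to $\sum_v\binom{d(v)}2$. Together with Proposition~\ref{pr:conv}, this shows that $n^{-1}\sum_v\binom{d(v)}2$ tends in probability to $\sum_k\binom k2p_k$, which is finite by Fatou's lemma. Convergence of $C(G_n)$ in mean follows because $C(G_n)\le1$.

If $\lambda\ge1/2$, then~\eqref{eq:as} and the size of the maximum degree give $\sum_v\binom{d(v)}2=n^{2\lambda+o(1)}$. The two sufficient conditions come from Propositions~\ref{pr:small} and~\ref{pr:pos}, since $b\le a$ implies that $b+c/2\le1/2$.
\end{proof}

We can now state our main result.

\begin{theorem}
Suppose that $b=0$ and $c\ge0.95$, or that $a=b$ and $c>0$. Then $(G_n)$ is scale-free with an exponent $\tau\in(3,\infty)$, its expected clustering coefficient tends to a positive constant, and its diameter is almost surely $\Theta(\log n)$. For pure triadic closure, $\tau>5$.
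\end{theorem}
\begin{proof}
Propositions~\ref{pr:small} and~\ref{pr:pos} give $0<\lambda<1/2$, with $\lambda<1/4$ when $c=1$. Apply Theorems~\ref{th:power} and~\ref{th:clust}.
\end{proof}

\section{Conclusion}
Joining a random vertex and one of its neighbours is enough to produce a power law, high clustering and short distances together. The rule makes no use of degrees, and it supplies the clustering that was shown in~\cite{BR,EN} to be missing from preferential attachment.

We have not located the boundary of the region $\lambda>0$. For $c=0$ and small $b$, a formal calculation, which we have not made rigorous, suggests that a fixed vertex has degree of order $(\log n)^{1+\theta}$. Here $\theta$ is the smaller root in $(0,1)$ of $b\pi(1+\theta)=(1-b)\sin\pi\theta$. The roots disappear at $b\approx0.178$, which is therefore a natural candidate for the critical value. We also expect that $\lambda=0$ when $b=0$ and $c$ is small, but our proof of Proposition~\ref{pr:zero} relies on the independence that holds when $c=0$.

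\end{document}
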